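\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Completed $K$-theory at Every Level and Serre Duality at the Tate Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

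\begin{document}
\maketitle

\begin{abstract}
Luecke constructed an integral model of equivariant elliptic cohomology at the Tate curve by completing twisted $K$-theory, and computed its coefficients for connected groups at definite levels. This paper computes them for every compact Lie group and every twist, including indefinite and degenerate ones. The answer is the twisted $K$-theory of the critical locus of an energy function. At positive level it is the group of positive energy representations of all the twisted loop groups of $G$. The calculation is then used to prove finiteness and Serre duality for every compact Lie group, every level and every finite $G$-complex.
\end{abstract}

\tableofcontents

\section{Introduction}

In [Lu], Luecke extends the Kitchloo--Morava picture of elliptic cohomology at the Tate curve [KM] from spaces to quotient stacks. His theory ${}^\tau E_G^*(X)$ is the twisted $K$-theory of the loop groupoid of $X/G$, taken equivariantly for loop rotation and enlarged by those infinite dimensional cocycles which converge as Laurent series in the rotation variable $q$. His main theorem says that if $G$ is connected and $\tau\in H^4BG$ is positive definite, then
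$${}^\tau E_G^*(\pt)\simeq \hat R^\tau_{\rm pos}(LG\rtimes S^1),$$
the $\Z((q))$-module of positive energy representations, placed in even degree. At negative definite twists he recovers the groups of Freed, Hopkins and Teleman. For $G$ simple and simply-connected he obtains a duality between the two calculations by matching their bases.

These hypotheses exclude cases which an equivariant theory cannot avoid. The value on an orbit $G/H$ is the coefficient group of $H$, and $H$ is often disconnected. The untwisted theory sits at level zero. Smashing with a representation sphere shifts the level, and can make it indefinite or degenerate.

Other work covers parts of this range. Ganter [Ga], Huan [H] and Dove [D] study Tate $K$-theory for finite groups, where no question of convergence arises. The calculation in [FHT3] allows any compact Lie group, but concerns uncompleted $K$-theory at non-degenerate twists. For the theories defined by spectral algebraic geometry [L], Gepner and Meier [GM] compute the coefficients of tori, prove that $\mathrm{TMF}^G$ is dualizable for abelian $G$, and conjecture this for all compact Lie groups. The finite case follows from Lurie's tempered ambidexterity. A duality for $\mathrm{TMF}$ involving the adjoint sphere is stated in [LY], which refers to forthcoming work of Gepner and Meier for it.

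This paper removes the hypotheses on the group, the level and the space. Let $G$ be any compact Lie group.
\begin{enumerate}[itemsep=0pt]
\item For every twist $\tau$ there is an explicit compact orbifold $\mathbf C$, with a vector bundle $\mathbf V$ and a twist $\tau'$, such that
$${}^\tau E_G^*(\pt)\simeq{}^{\tau'}K^*_c(\mathbf V)((q))$$
(Theorem \ref{main}). Hence ${}^\tau E^*_G(X)$ is finitely generated over $\Z((q))$ in each degree, for every finite $G$-complex $X$.
\item At positive level the odd coefficients vanish. The even ones are the sum, over the conjugacy classes of $\pi_0G$, of the groups of positive energy representations of the corresponding twisted loop groups (Corollary \ref{positive}).
\item If $G$ is connected and $\pi_1G\simeq\Z^k\times F$ with $F$ finite, the untwisted coefficients are $K^*(U(1)^k)\otimes R(F)\otimes\Z((q))$ (Corollary \ref{zero}).
\item For every $\tau\in H^4BG$ and every finite $G$-spectrum $X$, with dual $DX$, the cup product and a trace give an equivalence of $KU((q))$-modules
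$${}^{-\tau}\E_G(DX\wedge S^{\g})\simeq\Hom_{KU((q))}\big({}^\tau\E_G(X),KU((q))\big),$$
where ${}^\tau\E_G$ is the spectrum-valued theory (Theorem \ref{duality}).
\end{enumerate}
I do not prove that $E_G$ agrees with the Gepner--Meier theory of the derived Tate curve of Davies and Linskens [DL]. Items 1 and 4 therefore settle the analog of the Gepner--Meier conjecture in Luecke's model, and not the conjecture itself.

The method is Morse theory in the style of Novikov. Every irreducible representation of every isotropy group has an energy, and the completed theory is $K$-theory taken relative to very negative energy. The theory of highest weights replaces the space of all these representations by a union of convex polyhedra, on each of which the energy is a quadratic polynomial.

Several ideas are borrowed. The passage to a covering space of weights comes from the Key Lemmas of [FHT3] and [Lu]. Cutting that space into chambers, so that no transfer map is needed, is close in spirit to Higson's use of minimal $K$-types [Hi]. Loop rotation appears as a potential function in [FT]. The Thom class of Section 4.1 is the familiar Fock space form of the $\sigma$-orientation (cf.\ [AHS], [KM]). Induction on subgroups by means of a nilpotent Euler class is a standard device (cf.\ [MNN]).

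\medskip
\textit{Conventions and disclaimers}: An inner product on $\g$, invariant under $G$, is fixed throughout. Weights are real, so that $e^\eta$ acts on a vector of weight $\lambda$ by $e^{2\pi i\lambda(\eta)}$. Representations and $C^*$-algebras are $\Z/2$-graded. I write $\K$ for the $K$-theory spectrum of graded $C^*$-algebras and $C^*$-categories. It is exact, homotopy invariant, Morita invariant, continuous under direct limits and lax symmetric monoidal (cf.\ [J], [Mi]). Limits and colimits of spectra are homotopical. The convergence condition of [Lu] is stated one point at a time. I impose it uniformly over the base, for a reason given in Remark \ref{stalks}, and so the theory is constructed again in Section 2. No result of [Lu] is used in the proofs.

\section{$S^1$-Completed $K$-theory}

\subsection{Twists and energy}

\begin{defn}
For a finite $G$-complex $X$ let $\Y(X)=\mathcal L(X/G)/B\Z$ be the following groupoid. Its objects are the pairs $y=(x,g)$ with $gx=x$. A morphism out of $y$ is a class $[h,r]$ of pairs in $G\times\R$ under $(h,r)\sim(hg^{-1},r+1)$, and its target is $(hx,hgh^{-1})$. Write $\Y=\Y(\pt)$, and write $q$ for the character $[h,r]\mapsto e^{2\pi ir}$.
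\end{defn}

The automorphism group $\tilde G_y$ is compact. Its Lie algebra is $\g_y\oplus\R$, where $\g_y$ is the Lie algebra of the stabilizer $G_y$ of $x$ and $g$. The second summand is fixed by the adjoint action. For $\xi$ in a small ball $D\subset\g^g$, the formula
\begin{equation}\label{slice}
[h,r]\longmapsto[he^{r\xi},r]
\end{equation}
carries morphisms out of $ge^\xi$ with $h\in G_g$ to elements of $\tilde G_g$. It identifies a neighborhood of $g$ in $\Y$ with $D/\tilde G_g$, which I call a \textit{slice}. In particular $\Y$ and $\Y(X)$ are local quotient groupoids.

A \textit{twist} is a graded central extension of a groupoid locally equivalent to $\Y$, as in [FHT1], together with a locally constant degree shift in $\Z/2$. Twists are pulled back from $\Y$ to $\Y(X)$. A twist gives a central extension $\hat G_y$ of each $\tilde G_y$ by $U(1)$, and on a slice it is given by $\hat G_g$. Representations of $\hat G_y$ are always assumed to restrict to the identity character of $U(1)$. A \textit{level} is a class in $H^4BG$. It transgresses, naturally in $G$, to an ungraded twist, denoted by the same letter.

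\begin{defn}
A \textit{gauge} is a family of linear splittings $s_y:\g_y\oplus\R\to\operatorname{Lie}\hat G_y$, for $y\in\Y$, which is invariant under morphisms and jointly continuous in $y$ and the vector. It pulls back to $\Y(X)$. The \textit{energy} $e(U)$ of an irreducible representation $U$ of $\hat G_y$ is the weight by which $s_y(0,1)$ acts. Its \textit{size} $|U|$ is the largest norm of a weight of $s_y(\g_y)$ on $U$.
\end{defn}

Gauges exist: on a slice restrict an invariant splitting for $\hat G_g$, and then use a partition of unity. By compactness, a change of gauge changes energies and sizes by a bounded amount. Tensoring with $q$ raises the energy by one.

\subsection{The cohomology theory}

Choose a locally universal $\tau$-twisted Hilbert bundle $\mathcal H$ on $\Y$. Its pullback along any faithful map is again locally universal ([FHT1], Appendix A). Let $A(X)$ be the $C^*$-algebra of invariant continuous sections over $\Y(X)$ of the compact operators on $\mathcal H$, with a Clifford factor for the degree shift. Its $K$-theory is the uncompleted twisted $K$-theory of $\Y(X)$. It is an algebra over the functions on the coarse quotient $[\Y(X)]$, and its fiber at $y$ is a direct sum of blocks indexed by the irreducible representations of $\hat G_y$.

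For a continuous nondecreasing function $\psi:[0,\infty)\to\R$, let $I_\psi\subset A(X)$ be the ideal of sections which vanish on all blocks except those with
$$e(U)>\psi(|U|^2).$$
If $U$ satisfies this inequality at $y$, then so does every constituent of its restriction to $\hat G_{y'}$ for $y'$ near $y$, by continuity of the gauge. So an element of the block of $U$ extends to a section in $I_\psi$: extend it as a constant on a slice through $y$ and multiply by a bump function. Regard a real number $b$ as a constant function and put
$$A_{\psi,b}(X)=I_\psi/(I_\psi\cap I_b).$$
The fiber of this algebra is the sum of the blocks in the \textit{window} $\psi(|U|^2)<e(U)\le b$.

\begin{defn}\label{theory}
Call $\psi$ \textit{steep} if $\psi(m)/\sqrt m\to\infty$. Define
$${}^\tau\E_G(X)=\colim_{\psi\text{ steep}}\ \lim_{b\to\infty}\K(A_{\psi,b}(X)),\qquad
{}^\tau\N_G(X)=\colim_{a\to-\infty}\ \lim_{b\to\infty}\K(A_{a,b}(X)),$$
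where the first colimit is taken as $\psi$ decreases. Put ${}^\tau E^n_G(X)=\pi_{-n}{}^\tau\E_G(X)$. For pointed $X$ the same symbols denote the reduced theories.
\end{defn}

The second theory is auxiliary. The inclusions $I_\psi\subset I_{\psi(0)}$ give a natural map $\E\to\N$, which will turn out to be an equivalence.

\begin{rem}\label{stalks}
Applied to the single orbit $\pt/\tilde G_y$, the first construction gives the formal sums of irreducibles in which, for all $R$ and $b$, only finitely many terms satisfy $e(U)-R|U|\le b$. A fractional splitting in the sense of [Lu] is a circle with generator $(\eta,1)$. Up to a constant, its weights on $U$ are the numbers $e(U)+\mu(\eta)$, for the weights $\mu$ of $U$. The possible $\eta$ in a Cartan subalgebra have the whole subalgebra as their convex hull. So the condition above says that the sum is a Laurent series for every fractional splitting, and these are exactly Luecke's stalks ([Lu], Lemma 3.0.2). Some uniformity in families is needed to get them. Otherwise a $2$-sphere of Fredholm operators could carry, on disjoint discs, Bott classes of arbitrarily negative energy.
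\end{rem}

\begin{prop}\label{axioms}
Both constructions are cohomology theories on finite $G$-complexes, independent of the choices made. For $H\subset G$ their values on $G\times_HX$ agree with the values of the $H$-theories on $X$. The spectra ${}^\tau\N_G(X)$ are modules over $\cR=KU((q))$, with natural products
$${}^\tau\N_G(X)\otimes_\cR{}^{\upsilon}\N_G(X')\to{}^{\tau+\upsilon}\N_G(X\times X').$$
\end{prop}

\begin{proof}
Restriction to a smaller isotropy group preserves energy and does not increase size, so $A_{\psi,b}$ is a functor of $X$. It sends $X\times[0,1]$ to $C([0,1],A_{\psi,b}(X))$. Restriction to a subcomplex is surjective, with kernel depending only on the complement. Thus $\K(A_{\psi,b}(-))$ is a cohomology theory, and limits and filtered colimits preserve this property. Different gauges and inner products give interleaved systems of ideals, and $\mathcal H$ is unique up to isomorphism. The claim about $H$ follows from $\Y_G(G\times_HX)\simeq\Y_H(X)$.

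For products, replace $A(X)$ by the Morita equivalent $C^*$-category of all twisted Hilbert bundles and invariant compact operators. Give $\tau+\upsilon$ the sum of the gauges. Energies then add under tensor product, which maps $I_a\otimes I_{a'}$ to $I_{a+a'}$. In particular $\K(I_a)$ is a module over $KU[q]$, the $K$-theory of representations of $S^1$ with nonnegative weights, and the products are bilinear over this ring. Multiplication by $q$ is the map $I_a\simeq I_{a+1}\subset I_a$. Hence $\N=\K(I_a)^\wedge_q[q^{-1}]$, and both completion and localization are lax symmetric monoidal.
\end{proof}

\begin{lem}\label{fiberwise}
Let $B$ be a compact metrizable space of finite dimension, and let $A$ and $A'$ be $C(B)$-algebras. Suppose given maps $\K(A|_C)\to\K(A'|_C)$, natural in the closed set $C\subset B$. If they are equivalences when $C$ is a point, then they are equivalences for $C=B$.
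\end{lem}

\begin{proof}
The cofiber $F(C)$ satisfies Mayer--Vietoris for closed sets, and takes decreasing intersections to colimits. Embed $B$ in $[0,1]^n$ and use induction on $n$. Then $F$ vanishes on every fiber of the first coordinate. By continuity, a class in $\pi_*F(B)$ vanishes over each interval of a fine enough subdivision of $[0,1]$. By Mayer--Vietoris, $F(B)$ is the direct sum of its values over these intervals.
\end{proof}

\section{Calculations}

In this section $G$ and $\tau$ are arbitrary and $X$ is a point. The groupoid $\Y$ is a disjoint union indexed by the conjugacy classes of $\pi_0G$. Choose an element $f\in G$ representing each class. I work with one $f$ at a time and usually omit it from the notation.

\subsection{Weights and chambers}

Let $T$ be a maximal torus of the centralizer $G_f$. Every element of the component of $f$ is conjugate to some $fe^\xi$ with $\xi\in\ft$ ([BtD], IV.4). Also $T$ is a maximal torus of every $G_{fe^\xi}$, because $f$ and $fe^\xi$ act in the same way on the centralizer of $\ft$ in $\g$. Formula \eqref{slice} identifies the corresponding maximal torus of $\tilde G_{fe^\xi}$ with the maximal torus $\tilde T$ of $\tilde G_f$, now for all $\xi\in\ft$. I identify a character $\chi$ of $\tilde T$ with the affine function $\xi\mapsto\chi(\xi,1)$, which is its energy at $fe^\xi$. Thus $q$ is the constant function $1$.

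Consider the groupoid with objects $\xi\in\ft$, whose morphisms $\xi\to\xi'$ are those morphisms $fe^\xi\to fe^{\xi'}$ of $\Y$ which preserve $\ft$. By the conjugacy of maximal tori, it classifies objects of this part of $\Y$ together with a maximal torus of their automorphism group. Its quotient by $\tilde T$ is the action groupoid $\ft/\W$, where
$$\W=\{(nT,\eta)\ :\ \Ad_n\ft=\ft,\ \eta\in\ft,\ nfn^{-1}=fe^\eta\}\,/\,\langle(fT,0)\rangle$$
acts by $\xi\mapsto\Ad_n\xi+\eta$. The elements $n$ which occur form a compact group with Lie algebra $\ft$. Indeed, a vector $\zeta$ in that Lie algebra centralizes $\ft$, and $(\Ad_f-1)\zeta$ lies in $\ft$ and is orthogonal to $\g^f$; so $\zeta\in\g^f$ and hence $\zeta\in\ft$. Therefore $\W$ contains the lattice $\Pi=\pi_1T$ with finite index, and acts properly and cocompactly by isometries.

A \textit{root} is an affine function $\alpha=\bar\alpha+s$, where $\bar\alpha\ne0$ is a weight of $T$ in the $e^{2\pi is}$-eigenspace of $\Ad_f$. Its \textit{wall} is the hyperplane $\alpha=0$. The walls are locally finite, and the roots of $G_{fe^\xi}$ are the $\bar\alpha$ for which $\alpha(\xi)=0$. The associated copy of $\mathfrak{su}(2)$ is the same at all points of the wall. It provides an element $s_\alpha\in\W$ which acts as the reflection in the wall.

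The twist extends $\tilde T$ to a bundle of tori $\hat T$ over $\ft$. Their characters which are the identity on $U(1)$ form a covering space $\ft\times\Lambda^\tau$. The set $\Lambda^\tau$ of \textit{weights} is a torsor for the characters of $\tilde T$, and $\W$ acts on it.

\begin{lem}\label{quadratic}
There are a gauge, a $\W$-invariant symmetric form $\kappa$ on $\ft$, and polynomials $e_\lambda$ on $\ft$ with Hessian $\kappa$, for $\lambda\in\Lambda^\tau$, such that
$$e_{w\lambda}(w\xi)=e_\lambda(\xi),\qquad e_{\lambda+\chi}=e_\lambda+\chi,\qquad
\lambda\big(s_{fe^\xi}(\eta,r)\big)=de_\lambda(\xi)(\eta)+r\,e_\lambda(\xi)$$
for $w\in\W$, characters $\chi$ of $\tilde T$, and $(\eta,r)\in\ft\oplus\R$.
\end{lem}

\begin{proof}
Fix $\lambda_0$. Then $b_w=w\lambda_0-\lambda_0$ is a $1$-cocycle of $\W$ with values in affine functions. For $p\in\Pi$ write $b_p(\xi)=-\kappa(p,\xi)+\beta(p)$. The cocycle identity says that $\kappa$ is additive in $p$ and that $\beta(p+p')=\beta(p)+\beta(p')+\kappa(p',p)$. So $\kappa$ is symmetric and $\beta(p)=\frac12\kappa(p,p)-\ell(p)$ with $\ell$ linear. Thus $b|_\Pi$ is the coboundary of $\frac12\kappa(\xi,\xi)+\ell(\xi)$. Restriction to a subgroup of finite index is injective on cohomology with coefficients in a real vector space. Hence $b_w=wQ-Q$ for a polynomial $Q$ of degree at most two, whose Hessian must be $\kappa$ and must be invariant. Put $e_\lambda=Q+(\lambda-\lambda_0)$.

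The third formula now defines a splitting over $\ft\oplus\R$, which does not depend on $\lambda$ and is $\W$-equivariant. It extends uniquely to an invariant splitting over $\g_y\oplus\R$, because invariant linear functionals on this Lie algebra correspond bijectively to normalizer-invariant functionals on its Cartan subalgebra. Continuity can be checked after pullback along the proper surjection $(k,\xi,\eta)\mapsto(kfe^\xi k^{-1},\Ad_k\eta)$, with $k\in G$, $\eta\in\ft$, and $\xi$ in a compact fundamental domain. There it is clear.
\end{proof}

This gauge is used for the rest of the section. If $\tau$ is a level, $\kappa$ is the restriction of the corresponding invariant form on $\g$ (cf.\ [PS], 4.9), with the usual sign convention for positive levels.

\begin{defn}
A \textit{chamber of $\lambda$} is the closure of a component of the complement of those walls for which $s_\alpha\lambda=\lambda$. Let
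$$Z=\{(\xi,\lambda,C)\ :\ \lambda\in\Lambda^\tau,\ C\text{ a chamber of }\lambda,\ \xi\in C\},$$
topologized as the disjoint union of the polyhedra $C$. The $\tau$-twisted bundles on which $\hat T$ acts by $\lambda$ are the twisted bundles for a twist $\tau'$ of the orbifold $Z/\W$, obtained by dividing the central extension by $\ker\lambda$. Let $Z_{\psi,b}\subset Z$ be the subset where
$$\psi(|de_\lambda(\xi)|^2)<e_\lambda(\xi)\le b.$$
\end{defn}

\begin{lem}[Key Lemma]\label{key}
For every continuous nondecreasing $\psi$ and every $b$, passage to weight spaces is an equivalence, natural in $\psi$ and $b$,
$$\K(A_{\psi,b}(\pt))\xrightarrow{\ \sim\ }\bigoplus_f{}^{\tau'}\K_c(Z_{\psi,b}/\W).$$
\end{lem}

\begin{proof}
An invariant compact operator preserves weight spaces. Restricting it at $(\xi,\lambda,C)$ to the $\lambda$-weight space of $\mathcal H_{fe^\xi}$ gives a section over $Z/\W$ which vanishes at infinity. This is a homomorphism from $A(\pt)$ to the algebra computing ${}^{\tau'}K_c(Z/\W)$. If $\lambda$ is a weight of $U$, then $e_\lambda(\xi)=e(U)$ and $|de_\lambda(\xi)|\le|U|$. So the homomorphism respects the ideals and passes to windows. By Lemma \ref{fiberwise} it suffices to work over one point $y=fe^\xi$.

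The chambers of $\lambda$ containing $\xi$ correspond to the positive systems of those roots of $G_y$ whose reflections fix $\lambda$. These in turn correspond to the positive systems of all roots of $G_y$ for which $\lambda$ is dominant. The Weyl group is transitive on positive systems. Fix one, and let $\hat Q\subset\hat G_y$ be the subgroup which preserves $\hat T$ and this system. The target is then the representation group of those representations of $\hat Q$ whose weights are dominant and lie in the window. The map sends $U$ to the sum of its dominant weight spaces.

By the Cartan--Weyl theorem for disconnected groups ([KV], Theorem 4.25), taking highest weight vectors is an equivalence from representations of $\hat G_y$ to representations of $\hat Q$ with dominant weights. It respects gradings, which are trivial on identity components. The highest weights of $U$ have energy $e(U)$ and norm $|U|$, so this equivalence matches the two windows. Every other dominant weight of $U$ has the same energy and strictly smaller norm. The possible norms form a discrete subset of $[0,\infty)$. The map is therefore unitriangular for the filtration by norm, and so is bijective in both degrees.
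\end{proof}

\subsection{Calculation at an arbitrary twist}

Decompose $\ft=\ft_+\oplus\ft_0\oplus\ft_-$ by the sign of the eigenvalues of $\kappa$. Each $s_\alpha$ preserves $\kappa$ and the inner product, so the normal to its wall lies in one of the three summands. Call $\alpha$ \textit{negative} if that summand is $\ft_-$.

\begin{defn}
A point $(\xi,\lambda,C)\in Z$ is \textit{critical} if $de_\lambda(\xi)=0$ and $s_\alpha\lambda\neq\lambda$ for every negative root $\alpha$. Its \textit{critical value} is $c_\lambda=e_\lambda(\xi)$. Let $\mathbf C_f$ be the quotient by $\W$ of the set of critical points with $0\le c_\lambda<1$. Let $\mathbf V_f\to\mathbf C_f$ be the vector bundle with fiber $\ft_-$, carrying the pullback of $\tau'$. Write $\mathbf C$ and $\mathbf V$ for the disjoint unions over $f$.
\end{defn}

The map $\lambda\mapsto(e_\lambda(0),de_\lambda(0))$ embeds $\Lambda^\tau$ as a translate of a lattice. So only finitely many $\lambda$ have a critical point in a given compact fundamental domain with $0\le c_\lambda<1$. Hence $\mathbf C$ is compact. Each component is the quotient of a convex polyhedron by a discrete group acting properly and cocompactly, and so has finitely generated twisted $K$-theory.

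\begin{thm}\label{main}
For every compact Lie group $G$ and every twist $\tau$, the map ${}^\tau\E_G(\pt)\to{}^\tau\N_G(\pt)$ is an equivalence, and there is an isomorphism of $\Z((q))$-modules
$${}^\tau E^*_G(\pt)\simeq{}^{\tau'}K_c^*(\mathbf V)((q)).$$
\end{thm}

\begin{proof}
Choose $\epsilon>0$ with $4\epsilon\|\kappa\|\le1$. If $\psi$ is steep, then $\inf_{m'}(\psi(m')+\epsilon|m-m'|)$ is nondecreasing, $\epsilon$-Lipschitz and at most $\psi$. It is steep, being at least $\min(\psi(m/2),\psi(0)+\epsilon m/2)$. So for both theories I may assume that $\psi$ is $\epsilon$-Lipschitz.

By the Key Lemma, $\K(A_{\psi,b})$ is a direct sum over the $\W$-orbits of pairs $(\lambda,C)$. Fix such a pair, with stabilizer $\Gamma$, and put $D=C\cap Z_{\psi,b}$. Choose the origin of $\ft$ so that
$$e_\lambda(x)=c+\tfrac12\kappa(x_+,x_+)+\tfrac12\kappa(x_-,x_-)+\langle\mu,x_0\rangle,\qquad\mu\in\ft_0.$$
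Then $\Gamma$ acts linearly on $\ft_\pm$, and its linear part fixes $\mu$. If $s_\alpha$ fixes $\lambda$, it preserves $e_\lambda$. So its wall contains $\{x_\pm=0\}$ when the normal lies in $\ft_\pm$, and is parallel to $\mu$ when the normal lies in $\ft_0$. Hence
$$C=C_+\times C_0\times C_-,$$
where $C_\pm$ are closed convex cones and $C_0$ is stable under translation along $\mu$.

I use one principle repeatedly. The product of a $\Gamma$-space with a half-open interval has no compactly supported twisted $K$-theory. This applies to any set $\{(z,t):u(z)<t\le v(z)\}$ with $u$ and $v$ continuous and invariant, and to the same set with the strict and weak inequalities exchanged.

Suppose that $\mu\ne0$. Along lines parallel to $\mu$ the function $t=e_\lambda$ is a coordinate and $|de_\lambda|$ is constant. So $D$ has the form just described, and contributes nothing.

Now suppose that $\mu=0$. Where $x_+\ne0$, write $x_+=\sqrt t\,z$ with $\frac12\kappa(z,z)=1$. As a function of $t$, the energy $e_\lambda$ has slope $1$, while $|de_\lambda|^2$ has slope $|\kappa z|^2\le2\|\kappa\|$. So $e_\lambda-\psi(|de_\lambda|^2)$ increases with slope at least $\frac12$. Thus $D\cap\{x_+\ne0\}$ again has the form above, and restriction to $D'=D\cap\{x_+=0\}$ is an equivalence.

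On $\{x_+=0\}$ write $x_-=\sqrt t\,z$ with $\frac12\kappa(z,z)=-1$. Then $D'$ is given by
$$t\ge c-b,\qquad c-t-\psi(t|\kappa z|^2)>0,$$
and the left side of the second inequality decreases in $t$ with slope at most $-1$. There are three cases.
\begin{enumerate}[itemsep=0pt]
\item If $c\le\psi(0)$, then $D'$ is empty.
\item If $c>b$, then $D'$ is a family of half-open intervals and contributes nothing.
\item If $\psi(0)<c\le b$, then $D'$ is open in $C_0\times C_-$ and its complement is a family of closed half-lines. So extension by zero is an equivalence onto ${}^{\tau'}\K_c((C_0\times C_-)/\Gamma)$.
\end{enumerate}
In the last case, suppose that $C_-\ne\ft_-$. Averaging gives a $\Gamma$-fixed vector in the interior of $C_-$. Translation along it identifies $C_-$ with $\partial C_-\times[0,\infty)$, so the contribution is zero. Finally, $\mu=0$ and $C_-=\ft_-$ hold exactly when $C$ contains critical points. These then form the polyhedron $C_0$, and $c=c_\lambda$.

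It follows that $\K(A_{\psi,b})$ is the finite sum of the spectra ${}^{\tau'}\K_c((C_0\times\ft_-)/\Gamma)$, over the critical components with $\psi(0)<c_\lambda\le b$. The identifications are restrictions and extensions by zero, so they are compatible with changes of $\psi$ and $b$. In particular the sum depends on $\psi$ only through $\psi(0)$. Multiplication by $q$ permutes the critical components and raises $c_\lambda$ by one. Taking the limit in $b$ and then either colimit gives the Laurent series in the statement.
\end{proof}

\begin{cor}\label{finite}
For every finite $G$-complex $X$ the map ${}^\tau\E_G(X)\to{}^\tau\N_G(X)$ is an equivalence, and ${}^\tau\E_G(X)$ is a dualizable $\cR$-module.
\end{cor}

\begin{proof}
For $X=G/H$, apply the theorem to $H$. Since $\Z((q))$ is a principal ideal domain, an $\cR$-module with finitely generated $\pi_0$ and $\pi_1$ is dualizable. Now use induction on cells.
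\end{proof}

From here on I identify $\E$ with $\N$.

\subsection{Calculation at level zero and at positive level}

An \textit{alcove} is the closure of a component of the complement of all walls. The reflections act transitively on alcoves. Fix an alcove $\mathfrak a$, and let $\Omega\subset\W$ be its stabilizer.

\begin{cor}\label{zero}
Let $G$ be connected, with $\pi_1G\simeq\Z^k\times F$ and $F$ finite. Then
$$E_G^*(\pt)\simeq K^*_\Omega(\mathfrak a)((q))\simeq K^*(U(1)^k)\otimes R(F)\otimes\Z((q)).$$
If $F=0$ and $\omega_1,\dots,\omega_k$ is a basis of the characters of $G$, then $E_G^*(\pt)$ is the exterior algebra on the pullbacks $x_i$ of a generator of $K^1(U(1))$ along the maps $\Y\to U(1)$, $g\mapsto\omega_i(g)$.
\end{cor}

\begin{proof}
Take $e_\lambda=\lambda$. The critical weights are the powers of $q$. They are fixed by all reflections, so $\mathbf C=\mathfrak a/\Omega$, with trivial twist, and $\Omega\simeq\pi_1G$. A convex set with a proper action by isometries is a universal proper $\Omega$-space. So $\mathfrak a$ is equivariantly homotopy equivalent to $\R^k$ with $F$ acting trivially. If $F=0$, the $\omega_i$ give a homotopy equivalence $\mathfrak a/\Omega\to U(1)^k$. The isomorphism of Theorem \ref{main} sends a monomial in the $x_i$ to its restriction to $\mathfrak a/\Omega$.
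\end{proof}

Now let $\tau$ be a positive definite level. Let $\mathbb L_f$ be the group of automorphisms, covering rigid rotations, of the principal $G$-bundle over $S^1$ with holonomy $f$. It is an extension of $S^1$ by the twisted loop group $L_fG$, and $\mathbb L_1=LG\rtimes S^1$. The part of $\Y$ indexed by $f$ is the quotient of the space $\mathcal A_f$ of connections by $\mathbb L_f$, and $\tau$ gives a central extension $\hat{\mathbb L}_f$. In this picture $\ft$ is a space of constant connections. The stabilizer $\hat Q$ of $\mathfrak a$ in $\hat{\mathbb L}_f$ is an extension of $\Omega$ by $\hat T$.

Each $e_\lambda$ has a unique minimum $c_\lambda$, at a point $\xi_\lambda$. The weight $\lambda$ is antidominant exactly when $\xi_\lambda\in\mathfrak a$. I use the lowest weight classification in the following form ([PS], Chapter 9; [FHT3], Section 10; [Ka], Proposition 11.4).
\begin{enumerate}[itemsep=0pt,label=(\alph*)]
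\item Taking lowest weight vectors is a bijection from the irreducible positive energy representations of $\hat{\mathbb L}_f$ to the irreducible representations of $\hat Q$ with antidominant weights.
\item If an irreducible has a lowest weight $\lambda$, then each of its weights $\mu$ has finite multiplicity and satisfies $c_\mu\ge c_\lambda$. If $\mu$ is antidominant and $c_\mu=c_\lambda$, its weight space consists of lowest weight vectors.
\end{enumerate}
Let $\hat R^\tau_{\rm pos}(\mathbb L_f)$ be the group of formal integral combinations of irreducibles in which $c_\lambda$ is bounded below. It is a free $\Z((q))$-module of finite rank.

\begin{cor}\label{positive}
For every compact Lie group $G$ and every positive definite level $\tau$, the group ${}^\tau E^1_G(\pt)$ vanishes, and $\mathcal V\mapsto\mathcal A_f\times_{\hat{\mathbb L}_f}\mathcal V$ defines an isomorphism
$$\bigoplus_f\hat R^\tau_{\rm pos}(\mathbb L_f)\xrightarrow{\ \sim\ }{}^\tau E_G^0(\pt).$$
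\end{cor}

\begin{proof}
Let $\mathcal V$ be a sum of irreducibles, with finite multiplicities and with all $c_\lambda\ge c$. By (b) its weights satisfy
$$e_\mu(\xi)\ge c+|de_\mu(\xi)|^2/2\|\kappa\|.$$
So the associated Hilbert bundle involves only blocks of $I_\psi$, for the steep function $\psi(m)=c-1+m/2\|\kappa\|$. On each slice its part of energy at most $b$ lies in a subbundle of finite rank. An embedding in $\mathcal H$ therefore gives compatible projections in all the $A_{\psi,b}$, and this defines the map.

A reflection fixes $\lambda$ exactly when its wall contains $\xi_\lambda$. So the chambers of $\lambda$ correspond to the alcoves containing $\xi_\lambda$. The critical orbifold is then the set of antidominant weights modulo $\Omega$, and $\ft_-=0$. By Theorem \ref{main} the odd group vanishes, and the even group consists of the combinations of irreducible representations of $\hat Q$ with antidominant weights and with $c_\lambda$ bounded below. The class of $\mathcal V$ goes to the sum of its antidominant weight spaces. By (a) and (b) this map is unitriangular for the filtration by $c_\lambda$, whose values form a discrete set. So it is bijective.
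\end{proof}

\section{Equivariant Elliptic Cohomology}

\subsection{Thom isomorphisms}

Let $V$ be an orthogonal representation of $G$. For $s\in\R$ let $V_{g,s}$ be the $e^{2\pi is}$-eigenspace of $g$ in $V\otimes\mathbb C$. Let $[h,r]$ act on it by $e^{2\pi isr}h$, so that it has energy $s$. The sum $\mathbb V_g=\bigoplus_sV_{g,s}$ has a real structure exchanging $s$ and $-s$. By \eqref{slice}, over a slice at $g$ the family $\mathbb V$ is the constant representation $\mathbb V_g$ of $\tilde G_g$.

The parity $d$ of $\dim V^g$ is locally constant. Let $S(V^g)$ be an irreducible graded module for $\mathrm{Cliff}(V^g)\otimes Cl_d$, and let $\F_g$ be the Hilbert space completion of
$$S(V^g)\otimes\bigwedge\Big(\bigoplus_{s>0}V_{g,s}\Big).$$
Up to a graded line, this is the unique irreducible graded module for $\mathrm{Cliff}(\mathbb V_g)\otimes Cl_d$ with a nonzero vector killed by $V_{g,s}$ for all $s\ll0$. Use the constant module $\F_g$ over a slice at $g$. The unitary Clifford intertwiners which cover morphisms of $\Y$ form a graded central extension. With the degree shift $d$, this is a twist $\theta_V$, and $\F$ is a $\theta_V$-twisted Hilbert bundle. The twist $\sigma=\theta_\g$ is the spinor twist of [FHT3] and [Lu], including its degree shift.

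Alter a gauge for $\theta_V$ by a continuous function so that the lowest energy in every fiber of $\F$ is zero. On $\Y(V)=\{(v,g):v\in V^g\}$, Clifford multiplication $c(v)$ is an odd invariant self-adjoint operator with square $|v|^2$. Locally, the part of $\F$ below any given energy lies in a subbundle of finite rank. So $\phi\mapsto\phi(c(v))$, for $\phi\in C_0(\R)$, defines a class
$$u_V\in{}^{\theta_V}E_G^0(S^V).$$
The pair $(\theta_V,u_V)$ is natural under isometries of $V$ and restriction to subgroups, and is multiplicative under direct sums.

\begin{prop}\label{thom}
For every finite pointed $G$-complex $X$, multiplication by $u_V$ is an equivalence ${}^\tau\E_G(X)\to{}^{\tau+\theta_V}\E_G(X\wedge S^V)$.
\end{prop}

\begin{proof}
It suffices to treat $X_+$ with $X$ unpointed. The energies in $\F$ are nonnegative. So multiplication by $u_V$ is induced, window by window, by the graded homomorphisms
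$$C_0(\R)\hat\otimes A_{a,b}(X)\to A_{a,b}(X\times V),\qquad\phi\otimes P\mapsto P\hat\otimes\phi(c(v)).$$
Here the target consists of sections vanishing at infinity, and is formed using $\mathcal H\hat\otimes\F$. These homomorphisms are linear over the functions on $[\Y(X)]$. By Lemma \ref{fiberwise} it suffices to work over one point $y=(x,g)$, where the fiber of $\Y(X\times V)$ is $V^g/\tilde G_y$.

The central subgroup $\R$ acts trivially on $V^g$, so both algebras are direct sums over the energies in $(a,b]$. The factor $S(V^g)$ induces the Thom isomorphism of twisted equivariant $K$-theory ([FHT1], Section 3.6), and preserves energy. The exterior algebra is $1$ plus terms whose energy is at least some $s_0>0$. Multiplication by it is unipotent on the window, hence invertible.
\end{proof}

By the proposition, the rule ${}^\tau\E_G(\Sigma^{-V}X)={}^{\tau+\theta_V}\E_G(X)$ extends ${}^\tau\E_G$ to an exact functor on finite genuine $G$-spectra. The products and the induction equivalences extend with it, by the naturality and multiplicativity of $u_V$.

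\subsection{Duality in $E_G$}

For $H\subset G$, the Wirthm\"uller isomorphism [LMS] gives
$$D(G_+\wedge_HX)\wedge S^\g\simeq G_+\wedge_H(DX\wedge S^{\mathfrak h}).$$
The dual of $G/H_+\to S^0$ therefore induces a transfer $\E_H(S^{\mathfrak h})\to\E_G(S^\g)$, and these transfers are transitive. For a maximal torus of a connected group, Atiyah duality identifies the transfer with extension by zero from the regular elements of $\g$. Below, Bott periodicity is used to ignore even shifts.

\begin{lem}\label{trace}
Let $T\subset SU(n)$ be the diagonal torus, of rank $r$, and let $x_1,\dots,x_r$ be the classes given by the fundamental weights in Corollary \ref{zero}. Then $\E_{SU(n)}(S^{\mathfrak{su}(n)})$ is a free $\cR$-module of rank one, generated by the transfer of the suspension of $x_1\cdots x_r$.
\end{lem}

\begin{proof}
Stratify $\mathfrak{su}(n)$ by the faces of the Weyl chamber $[0,\infty)^r$. The stratum for $I\subset\{1,\dots,r\}$ is $SU(n)/L_I\times(0,\infty)^I$. Here $L_I$ is connected, has torsion-free fundamental group, and has the fundamental weights $\omega_i$, $i\in I$, as a basis of characters. By Corollary \ref{zero}, the first page of the associated spectral sequence is $\bigoplus_I\bigwedge(x_i:i\in I)$. The differential is the alternating sum of the restriction maps, which are the evident inclusions. This complex is the tensor product of the $r$ complexes $\Z((q))\to\bigwedge(x_i)$. Its cohomology is free on $x_1\cdots x_r$, which lies in the open stratum.
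\end{proof}

Let $t_{SU(n)}:\E_{SU(n)}(S^{\mathfrak{su}(n)})\to\cR$ send this generator to $1$. Fix an embedding $G\subset SU(n)$. For any closed subgroup $H\subset SU(n)$, define the \textit{trace} $t_H$ to be the transfer followed by $t_{SU(n)}$. The product, the coevaluation $S^0\to X\wedge DX$ and the trace give a pairing
$${}^\tau\E_G(X)\otimes_\cR{}^{-\tau}\E_G(DX\wedge S^\g)\to\E_G(X\wedge DX\wedge S^\g)\to\E_G(S^\g)\to\cR.$$
Write
$$\Phi^G_X:{}^{-\tau}\E_G(DX\wedge S^\g)\to\Hom_\cR({}^\tau\E_G(X),\cR)$$
for its adjoint. On homotopy groups this is a map of homology theories in $X$.

The coevaluation of $G_+\wedge_HX$ is the composite of the dual of $G/H_+\to S^0$, the map induced from the coevaluation of $X$, and the diagonal of $G/H$. Since $t_H$ is the transfer followed by $t_G$, the induction equivalences identify
\begin{equation}\label{induction}
\Phi^G_{G_+\wedge_HX}=\Phi^H_X.
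\end{equation}

\begin{lem}\label{torus}
For the diagonal torus $T$, any twist $\tau$, and any finite $T$-spectrum $X$, the map $\Phi_X^T$ is an equivalence.
\end{lem}

\begin{proof}
An orbit $T/H$ is a product of unit circles $S(L)$ in characters $L$, and $S(L)_+$ is the fiber of $S^0\to S^L$. So every finite $T$-spectrum is built by cofiber sequences from virtual representation spheres. By Proposition \ref{thom} it suffices to take $X=S^0$, with $\tau$ arbitrary.

First replace $t_T$ by the functional $t_0$ which extracts the parts of weight $q^n$ and integrates them over $T$. By Corollary \ref{zero}, this is the integration map $\cR^{T_+}\to\cR$, up to a shift by $r$.

There are no roots, so $Z/\W$ is a covering space of $T$. The cup product is convolution along its fibers. We have $\Lambda^{-\tau}=-\Lambda^\tau$ and may take $e_{-\lambda}=-e_\lambda$. So $\tau$ and $-\tau$ have the same critical components, with the roles of $\ft_+$ and $\ft_-$ exchanged. The component of $Z/\W$ containing a critical weight $\lambda$ is $M_\lambda\times\ft_+\times\ft_-$, where $M_\lambda\simeq\ft_0/(\Pi\cap\ft_0)$ is a compact torus.

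Let $\beta_\pm$ be the Bott classes of $\ft_\pm$. The energy $e_\lambda$ is proper and bounded below on the support of $\beta_-$. By the proof of Theorem \ref{main}, multiplication by $\beta_-$ and by $\beta_+$ gives equivalences, up to shifts,
$$\bigoplus_\lambda\cR\otimes_{KU}{}^{\tau'}\K(M_\lambda)\simeq{}^\tau\E_T(\pt),\qquad
\bigoplus_\lambda\cR\otimes_{KU}{}^{-\tau'}\K(M_\lambda)\simeq{}^{-\tau}\E_T(\pt).$$
Both sums run over the orbits of critical weights with $0\le c_\lambda<1$, and the second uses the components of weight $-\lambda$.

The product of classes $a\beta_-$ and $a'\beta_+$ from the summands $\lambda$ and $\lambda'$ has a part of weight $q^n$ only if $\lambda$ is in the orbit of $\lambda'+n$. Comparing critical values gives $n=0$, and so the two summands have the same index. In that case the pairing is
$$\int_{M_\lambda\times\ft_+\times\ft_-}aa'\beta_-\beta_+=\pm\int_{M_\lambda}aa'.$$
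This is perfect by Poincar\'e duality in twisted $K$-theory. So the lemma holds for $t_0$.

By the case $\tau=0$, we have $t_T=t_0(u\cdot-)$ for some $u\in E^0_T(\pt)=K^0(T)((q))$. Since $t_T(x_1\cdots x_r)=1$, the constant term of $u$ in the exterior algebra is a unit. The remaining terms are nilpotent, so $u$ is a unit and the lemma holds for $t_T$.
\end{proof}

\begin{lem}\label{euler}
Suppose that $G$ is nonabelian, or that $\pi_0G$ cannot be generated by two elements. Then there is a representation $V$ with $V^G=0$ such that $S^0\to S^V$ induces the null map ${}^\tau\E_G(X\wedge S^V)\to{}^\tau\E_G(X)$, for every twist $\tau$ and every finite $G$-spectrum $X$.
\end{lem}

\begin{proof}
There is a complex representation $W$ with $W^G=0$ in which every commuting pair of elements has a common nonzero fixed vector. If $G$ is nonabelian, take the traceless endomorphisms of an irreducible representation of dimension at least two. Otherwise take the sum of the nontrivial characters of $\pi_0G$.

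For $h\in G_g$ we then have $\det(1-h|W^g)=0$. So the even and odd parts of $\bigwedge W^g$ are isomorphic representations of $\tilde G_g$. Up to a line, $\bigwedge W^g$ is the factor $S(W^g)$ of the Fock space $\F_g$ of $W$. Hence $\F$ has an odd invariant self-adjoint involution over a slice at $g$.

Cover $\Y$ by $N$ such slices, and choose invariant functions $\rho_i$ supported in them with $\sum\rho_i^2=1$. Let $J_i$ be the $i$th involution, acting on the $i$th factor of $\F^{\hat\otimes N}$. The $J_i$ anticommute, so $J=\sum\rho_iJ_i$ is a global odd invariant involution.

Put $V=W^{\oplus N}$. The restriction of $u_V$ to $S^0$ is represented by $\F^{\hat\otimes N}$ with the zero operator. The homotopy $\phi\mapsto\phi(tJ)$, $0\le t\le\infty$, shows that this class is zero. By Proposition \ref{thom}, the map in the statement is multiplication by this class.
\end{proof}

\begin{thm}[Serre duality]\label{duality}
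Let $G$ be a compact Lie group, $\tau\in H^4BG$ any level, and $X$ a finite $G$-spectrum. Then $\Phi_X^G$ is an equivalence of dualizable $\cR$-modules. Consequently
$${}^{-\tau-\sigma}\E_G(DX)\simeq\Hom_\cR({}^\tau\E_G(X),\cR),$$
and there are natural exact sequences
$$0\to\operatorname{Ext}\big({}^\tau E_G^{1-j}(X),\Z((q))\big)\to{}^{-\tau-\sigma}E_G^j(DX)\to\Hom\big({}^\tau E_G^{-j}(X),\Z((q))\big)\to0,$$
with $\Hom$ and $\operatorname{Ext}$ taken over $\Z((q))$.
\end{thm}

\begin{proof}
Dualizability follows from Corollary \ref{finite}. Closed subgroups of $SU(n)$ satisfy the descending chain condition, so I may assume the theorem for all proper closed subgroups of $G$.

Suppose first that $G$ is abelian and that $\pi_0G$ is generated by two elements. After conjugation, $G\subset T$. The group $G$ is the product of a torus and two cyclic groups. By the K\"unneth formula, $H^4BG$ is spanned by products of first Chern classes of characters. Characters extend to $T$, and hence so does $\tau$. The claim follows from \eqref{induction} and Lemma \ref{torus}.

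Otherwise take $V$ as in Lemma \ref{euler}, and consider the cofiber sequence
$$X\wedge S(V)_+\to X\to X\wedge S^V.$$
The second map induces zero on the target of $\Phi$, by the lemma. It also induces zero on the source, because its dual is the smash product of $S^0\to S^V$ with $DX\wedge S^{-V}$. So for both homology theories $h$ there is a short exact sequence
$$0\to h_{*+1}(X\wedge S^V)\to h_*(X\wedge S(V)_+)\to h_*(X)\to0.$$
All isotropy groups of $S(V)$ are proper. By \eqref{induction} and the inductive hypothesis, $\Phi$ is an isomorphism on the middle term. Hence $\Phi_X$ is surjective and $\Phi_{X\wedge S^V}$ is injective on homotopy groups. The same argument for $X\wedge S^{-V}$ shows that $\Phi_X$ is injective.

The remaining statements follow from Proposition \ref{thom} for $V=\g$ and the universal coefficient sequence over the principal ideal domain $\Z((q))$.
\end{proof}

\section{Appendix}

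\subsection{Examples}

\textit{Tori.} Let $\tau$ be a level on a torus $T$, and let $T^\vee$ be the dual torus. The critical locus is the kernel of $\kappa:T\to T^\vee$. The twist $\tau'$ on each component comes from a central extension of a lattice, and so is trivial. Hence
$${}^\tau E_T^*(\pt)\simeq K^{*-\dim\ft_-}\big(\ker(\kappa:T\to T^\vee)\big)((q)).$$
If $\kappa$ is non-degenerate, this is free of rank $|\det\kappa|$ and lies in the degree given by the index of $\kappa$. This is the pattern of Mumford's index theorem for line bundles on abelian varieties [Mu]. At $\kappa=0$ it matches the calculation for tori in [GM].

\medskip
\noindent\textit{The group $SU(2)$.} At level $k$ the polynomials are $kx^2+mx+n$ with $m,n\in\Z$, and the alcove is $[0,\frac12]$. For $k\ge0$ the coefficients have rank $k+1$ and are even. For $k<0$ only interior critical points count, so they have rank $|k|-1$ and are odd. Theorem \ref{duality} pairs the levels $k$ and $-k-2$.

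\medskip
\noindent\textit{The group $O(2)$ at level zero.} On the identity component there are no roots and $\W$ is infinite dihedral. So $\mathbf C_1=\R/\W$, whose $K$-theory is $\Z^3$ in even degree. On the other component $\ft=0$, and $\mathbf C_f$ consists of two points with automorphism group $\Z/2$. Thus $E_{O(2)}^0(\pt)$ is free of rank seven and the odd group vanishes. Seven is also the number of components of the space of conjugacy classes of commuting pairs in $O(2)$.

\section*{References}
\begin{description}[itemsep=0pt,font=\normalfont]
\item[{[AHS]}] M. Ando, M. Hopkins, N. Strickland: Elliptic spectra, the Witten genus and the theorem of the cube. \textit{Invent. Math.} \textbf{146}, 2001.
\item[{[BtD]}] T. Br\"ocker, T. tom Dieck: \textit{Representations of Compact Lie Groups}. Springer, 1985.
\item[{[D]}] T. Dove: Twisted equivariant Tate $K$-theory. arXiv:1912.02374.
\item[{[DL]}] J. M. Davies, S. Linskens: On the derived Tate curve and global smooth Tate $K$-theory. arXiv:2503.04494.
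\item[{[FHT1]}] D. Freed, M. Hopkins, C. Teleman: Loop groups and twisted $K$-theory I. \textit{J. Topology} \textbf{4}, 2011.
\item[{[FHT3]}] D. Freed, M. Hopkins, C. Teleman: Loop groups and twisted $K$-theory III. \textit{Ann. of Math.} \textbf{174}, 2011.
\item[{[FT]}] D. Freed, C. Teleman: Dirac families for loop groups as matrix factorizations. \textit{C. R. Math.} \textbf{353}, 2015.
\item[{[Ga]}] N. Ganter: Stringy power operations in Tate $K$-theory. Preprint, 2007.
\item[{[GM]}] D. Gepner, L. Meier: On equivariant topological modular forms. arXiv:2004.10254.
\item[{[H]}] Z. Huan: Quasi-elliptic cohomology I. arXiv:1805.06305.
\item[{[Hi]}] N. Higson: The Mackey analogy and $K$-theory. \textit{Contemp. Math.} \textbf{449}, 2008.
\item[{[J]}] M. Joachim: $K$-homology of $C^*$-categories and symmetric spectra representing $K$-homology. \textit{Math. Ann.} \textbf{327}, 2003.
\item[{[Ka]}] V. Kac: \textit{Infinite Dimensional Lie Algebras}, third edition. Cambridge, 1990.
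\item[{[KM]}] N. Kitchloo, J. Morava: Thom prospectra for loopgroup representations. arXiv:math/0404541.
\item[{[KV]}] A. Knapp, D. Vogan: \textit{Cohomological Induction and Unitary Representations}. Princeton, 1995.
\item[{[L]}] J. Lurie: A survey of elliptic cohomology. \textit{Abel Symposia} \textbf{4}, 2009.
\item[{[LMS]}] L. G. Lewis, J. P. May, M. Steinberger: \textit{Equivariant Stable Homotopy Theory}. Lecture Notes in Math. \textbf{1213}, 1986.
\item[{[Lu]}] K. Luecke: Completed $K$-theory and equivariant elliptic cohomology. arXiv:1904.00085.
\item[{[LY]}] Y.-H. Lin, M. Yamashita: Topological elliptic genera I. arXiv:2412.02298.
\item[{[Mi]}] P. Mitchener: Symmetric $K$-theory spectra of $C^*$-categories. \textit{$K$-Theory} \textbf{24}, 2001.
\item[{[MNN]}] A. Mathew, N. Naumann, J. Noel: Nilpotence and descent in equivariant stable homotopy theory. \textit{Adv. Math.} \textbf{305}, 2017.
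\item[{[Mu]}] D. Mumford: \textit{Abelian Varieties}. Oxford, 1970.
\item[{[PS]}] A. Pressley, G. Segal: \textit{Loop Groups}. Oxford, 1986.
\end{description}

\end{document}
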